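\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\viol}{\operatorname{viol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{lm*}{Lemma}

\title{The Approximability of Circulant TSP: A Hardness Gap,\\ and an Approximation Scheme for Metric Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Circulant TSP is the case of the symmetric Traveling Salesman Problem in which the cost of edge $\{i,j\}$ is a function of $i-j$ modulo $n$. It has a 2-approximation algorithm, and it has been unknown whether it can be approximated arbitrarily well. We prove that it has no polynomial-time approximation scheme, even when $n$ is a power of two, unless 3SAT formulas with $s$ clauses can be decided in time $2^{O(s^{1/2+\delta})}$ for every $\delta>0$. The same construction shows, with no complexity assumption, that every linear or semidefinite relaxation of polynomial size has an integrality gap bounded away from 1 on circulant instances. Thus the edge-length polytope of Gutekunst and Williamson cannot be closely approximated by any compact formulation. In contrast, we give a randomized polynomial-time approximation scheme for metric Circulant TSP, improving on the $4/3$-approximation of Gerace and Irving.
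\end{abstract}

\section{Introduction and Outline}

In the symmetric Traveling Salesman Problem (TSP), each edge of the complete graph $K_n$ has a nonnegative cost, and we seek a cheapest Hamiltonian cycle, or \emph{tour}. Identify the vertices with $\Z_n$, let $d=\lfloor n/2\rfloor$, and call
$$\ell_{i,j}=\min\{|i-j|,\,n-|i-j|\}$$
the \emph{length} of edge $\{i,j\}$. An instance of \emph{Circulant TSP} is a list $c=(c_1,\dots,c_d)$, where every edge of length $i$ costs $c_i$. We write $\OPT(c)$ for the cost of a cheapest tour. The costs need not obey the triangle inequality.

This symmetry helps a great deal. General non-metric TSP cannot be approximated within any constant unless $\mathrm{P}=\mathrm{NP}$, whereas Circulant TSP can be approximated within a factor of 2 (Van der Veen, Van Dal, and Sierksma \cite{VDV}; Gerace and Greco \cite{GG}). A cheapest Hamiltonian \emph{path} can even be found greedily. How well one can solve the tour problem is a long-standing question; see the survey of Burkard et al.\ \cite{BDDVW} and the recent account of Gutekunst \cite{Gut25}. To our knowledge, nothing has ruled out a polynomial-time approximation scheme (PTAS), that is, a polynomial-time $(1+\varepsilon)$-approximation algorithm for each fixed $\varepsilon>0$.

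The question has a polyhedral form. If a tour has $t_i$ edges of length $i$, its cost is $\sum_i c_it_i$. Circulant TSP is therefore linear optimization over the \emph{edge-length polytope}
$$EL(n)=\operatorname{conv}\{(t_1,\dots,t_d):\text{ some tour has exactly $t_i$ edges of length $i$ for each $i$}\}.$$
Gutekunst and Williamson \cite{GW19} showed that the subtour LP has integrality gap exactly 2 on circulant instances. They then established the circlet inequalities, which cut off their bad fractional solutions, and asked for further inequalities of this kind and for a description of $EL(n)$ \cite{GW20}. One could hope that a manageable collection of such inequalities would bring the gap close to 1.

Our main result is that Circulant TSP is hard to approximate. We reduce 3SAT with $s$ clauses to the task of approximating $\OPT(c)$ within a constant factor on
$$n=2^{O(s^{1/2+\delta})}$$
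vertices, where $\delta>0$ is arbitrary and $n$ is a power of two (Theorem \ref{thm:main}). A PTAS would thus solve 3SAT in time $2^{O(s^{1/2+\delta})}$ for every $\delta>0$. If 3SAT requires time $2^{s^{1-o(1)}}$, then no approximation scheme runs in time $n^{O((\log n)^{1-\eta})}$ for a fixed $\eta>0$. For asymmetric circulant costs, the reduction gives a gap of 2.

Two further results accompany it. First, the polyhedral version of the theorem is unconditional: there is an $\varepsilon_0>0$ such that every linear or semidefinite relaxation of $EL(n)$ with integrality gap at most $1+\varepsilon_0$ has superpolynomial size (Theorem \ref{thm:sdp}). This applies, for example, to the subtour LP together with any polynomial number of valid inequalities. Second, the hardness disappears under the triangle inequality: metric Circulant TSP has a randomized PTAS (Theorem \ref{thm:metric}). The best earlier ratio we know of in that case is the $4/3$ of Gerace and Irving \cite{GI}.

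The difficulty in proving hardness is that a circulant instance cannot distinguish one vertex from another. Arithmetic can force a cheap tour to use certain lengths, but the tour may use them anywhere and in any order. We obtain constraints on the order from subtours. Suppose that one length is free, and that the tour must use a chord of a long cycle of free edges. The chord and the free path beneath it form a subtour, unless another part of the tour interrupts that path. We force many chords, of widely separated sizes. The tour can interrupt nearly all of their paths only if a certain walk, formed from its other edges, returns to its own past very often. We arrange that such a walk encodes a nearly satisfying assignment of a constraint satisfaction problem.

\subsection{Outline}

Section \ref{sec:back} collects background. Section \ref{sec:main} gives the construction and proves Theorem \ref{thm:main} from two lemmas. Lemma \ref{lm:complete} turns an assignment into a tour. Lemma \ref{lm:sound} says that there is no cheap tour when there is no good assignment; it is the core of the paper and is proved in Section \ref{sec:tech}. Section \ref{sec:sdp} uses the same two lemmas to bound the size of relaxations. Section \ref{sec:metric}, which is independent of Sections \ref{sec:main}--\ref{sec:sdp}, treats metric costs. The Appendix contains a preliminary reduction from 3SAT.

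\section{Background}\label{sec:back}

\subsection{Circulant TSP}

Circulant instances go back to Garfinkel \cite{Gar}. Burkard and Sandholzer \cite{BS} solved their bottleneck version. Circulant TSP itself is solvable in polynomial time when $n$ is a prime \cite{Gar} or the square of a prime (Beal, Bouabida, Gutekunst, and Rustad \cite{BBGR}), and when only two lengths have finite cost (Gutekunst, Jin, and Williamson \cite{GJW}). In the last case, the issue is whether a tour can wind once around the cycles of the cheaper length or must double back. Our instances present a tour with the same choice.

On the negative side, Gutekunst \cite{Gut25} proved that $EL(n)$ has superpolynomially many vertices when $n$ is a power of two. A vertex count does not exclude a compact formulation, however. Codenotti, Gerace, and Vigna \cite{CGV} proved that clique and coloring are hard to approximate on circulant graphs.

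We use one algorithmic fact from this literature, in Section \ref{sec:metric}.

\begin{thm}[Bach, Luby, and Goldwasser; see \cite{GLS}]\label{thm:blg}
In a circulant instance, one can find in polynomial time a Hamiltonian path whose cost is that of a minimum spanning tree.
\end{thm}

\subsection{Constraint Satisfaction}

A \emph{CSP} $\Phi$ has variables taking values in $[M]=\{1,\dots,M\}$ and $K\ge1$ constraints. Each constraint involves two distinct variables and lists their allowed pairs of values. We say that $\Phi$ has \emph{degree at most $\Delta$} if every variable is in at least one and at most $\Delta$ constraints. It is \emph{$\gamma$-unsatisfiable} if every assignment violates at least $\gamma K$ constraints. The following consequence of the quasilinear PCP theorem is proved in the Appendix.

\begin{prop}\label{prop:csp}
For every $\delta>0$ there are constants $\gamma>0$ and $\Delta$, and a deterministic algorithm, with the following property. Given a 3SAT formula with $s$ clauses, the algorithm runs in time $2^{O(s^{1/2+\delta})}$ and outputs a CSP of degree at most $\Delta$ with $K+\log M=O(s^{1/2+\delta})$. The CSP is satisfiable if the formula is, and is $\gamma$-unsatisfiable otherwise.
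\end{prop}

The \emph{Satisfiability Hypothesis} of Stearns and Hunt \cite{SH} asserts that 3SAT cannot be decided in time $2^{O(s^a)}$ for any $a<1$. This is the strongest assumption used below, and excluding a PTAS requires it only for some $a>1/2$. In view of recently announced subexponential algorithms (see \cite{subexp}), we stress that the Exponential Time Hypothesis is not assumed. An algorithm for 3SAT with running time $2^{O(s/\log s)}$, for instance, would be consistent with the Satisfiability Hypothesis.

\section{Theorem \ref{thm:main}}\label{sec:main}

\subsection{Preliminaries: Notation and Lemmas}

\begin{thm}\label{thm:main}
For every $\delta>0$ there are an $\varepsilon>0$ and a deterministic algorithm with the following property. Given a 3SAT formula with $s$ clauses, the algorithm runs in time $2^{O(s^{1/2+\delta})}$ and outputs an integer $N$ and a Circulant TSP instance $c$ with costs in $\{0,1,N,10N\}$. The number of vertices is a power of two, $n=2^{O(s^{1/2+\delta})}$, and
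\begin{itemize}
\item if the formula is satisfiable, then $\OPT(c)\le 5N$;
\item otherwise, $\OPT(c)>(1+\varepsilon)\,5N$.
\end{itemize}
\end{thm}

Fix a rational $\gamma\in(0,1]$ and an integer $\Delta\ge1$. Let $\Phi$ be a CSP of degree at most $\Delta$ with $K$ constraints and alphabet $[M]$. Set
\begin{equation}\label{eq:param}
\theta=\frac{\gamma}{250(\Delta+2)^2},\quad T=\lceil 1/\theta\rceil,\quad k=2KT,\quad N=3k+2,\quad L=2\left\lceil \frac{\log_2 (2N)}{\theta}\right\rceil+1 .
\end{equation}
Both $k$ and $N$ are even. We build an instance $c_\Phi$ in four stages.

\paragraph{The pattern.}
Order the variables and the constraints of $\Phi$ arbitrarily. There are $k$ triples $(x,e,\tau)$ in which $e$ is a constraint, $x$ is one of its two variables, and $\tau\in[T]$. We call $\tau$ the \emph{layer}. Number the triples $1,\dots,k$ in lexicographic order of $(x,\tau,e)$, and let $\sigma_1,\dots,\sigma_k$ list the same numbers in lexicographic order of $(e,\tau,x)$. Add a vertex $0$. The \emph{pattern} $P$ is the directed multigraph whose arcs $a_0,\dots,a_{2k}$ are the successive arcs of the closed walk
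$$0,\ 1,\ 2,\ \dots,\ k,\ \sigma_1,\ \sigma_2,\ \dots,\ \sigma_k,\ 0 .$$
It has no loops, since $k$ is in layer $T$ and $\sigma_1$ is in layer 1. Each arc \emph{permits} certain pairs $(\alpha,\beta)\in[M]^2$ of labels for its tail and head:
\begin{itemize}
\item An arc $(i,i+1)$ among $a_1,\dots,a_{k-1}$ whose ends have the same variable $x$ is an \emph{equality arc}. It permits the pairs with $\alpha=\beta$.
\item An arc $(\sigma_i,\sigma_{i+1})$ among $a_{k+1},\dots,a_{2k-1}$ whose ends have the same constraint $e$ is a \emph{constraint arc}. Its ends carry the two variables of $e$, and it permits the pairs that satisfy $e$.
\item Every other arc is a \emph{link}, and permits all pairs.
\end{itemize}
There are at most $2K$ variables, so the number of links is at most $3K+1\le 2k/T\le\theta N$. Equality arcs and constraint arcs increase $(\tau,x,e)$ lexicographically. Hence \emph{every directed cycle of $P$ contains a link}.

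\paragraph{Heights.}
We give each labeled vertex an integer height, so that short sums of heights agree only for trivial reasons. Such sets were studied by Bose and Chowla \cite{BC}, and we use the familiar construction by power sums. Let $\pi$ be the least prime above $\max\{L,(k+1)M\}$. For $0\le i\le k$ and $\alpha\in[M]$, put
$$h(i,\alpha)=(k+1-i)(L\pi)^L+\sum_{j=1}^{L}\big((iM+\alpha)^j\bmod \pi\big)\,(L\pi)^{j-1}.$$

\begin{cm}\label{cm:sidon}
If $i<j$, then $h(i,\alpha)>h(j,\beta)$ for all $\alpha,\beta$. If two multisets of labeled vertices have the same size $l\le L$ and the same total height, then they are equal.
\end{cm}

\begin{proof}
The sum over $j$ is less than $(L\pi)^L$, which gives the first statement. When at most $L$ heights are added in base $L\pi$, the lowest $L$ digits produce no carries. So the two multisets of residues $iM+\alpha$ have the same first $L$ power sums modulo $\pi$. As $l\le L<\pi$, Newton's identities show that they are the roots of the same monic polynomial over $\Z_\pi$.
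\end{proof}

\paragraph{Steps.}
Define weights by $w_0=1$, $w_1=20N+1$, and $w_{r+1}=20Nw_r$ for $1\le r\le N$.

\begin{cm}\label{cm:digits}
Let $z_0,\dots,z_{N+1}$ be integers, not all zero, with $|z_j|\le 8N$ for $j\le N$. If $r$ is the largest index with $z_r\ne0$, then $\sum_jz_jw_j$ has the sign of $z_r$ and has absolute value greater than $w_r/2$.
\end{cm}

\begin{proof}
We have $\sum_{j<r}|z_j|w_j\le 8Nw_r/(20N-1)<w_r/2$.
\end{proof}

Introduce symbols $u_0,\dots,u_k$. The $N$ entries of the list
\begin{equation}\label{eq:list}
u_0,\ a_0,\ u_1,\ a_1,\ \dots,\ u_k,\ a_k,\ a_{k+1},\ \dots,\ a_{2k}
\end{equation}
are the \emph{classes}. Give them the \emph{ranks} $N,N-1,\dots,1$, in this order. Each class contains integers called \emph{steps}. Class $u_i$ contains a single \emph{short step}, and the class of an arc $a=(i,j)$ contains an \emph{arc step} for each $(\alpha,\beta)\in[M]^2$:
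$$s(u_i)=w_{\rk(u_i)},\qquad s(a;\alpha,\beta)=-w_{\rk(a)}+\big(h(j,\beta)-h(i,\alpha)\big)\,w_{N+1}.$$
Every short step is \emph{permitted}, and $s(a;\alpha,\beta)$ is permitted when $a$ permits $(\alpha,\beta)$.

An integer $b$ plus a signed sum of steps expands as $\sum_jz_jw_j$ with $z_0=b$. We call the $z_j$ its \emph{digits}, and $z_{N+1}$ its \emph{height}. Short steps have height zero and arc steps have nonzero height. By Claims \ref{cm:sidon} and \ref{cm:digits}, the absolute values of the steps are distinct and greater than 1.

\paragraph{Costs.}
Let
$$\Theta=\sum_{i=0}^kw_{\rk(u_i)}-\sum_{i=0}^{2k}w_{\rk(a_i)},\qquad g=-(N+4+\Theta).$$
Since $w_1$ is the only odd number among $w_1,\dots,w_N$, the integer $g$ is odd. Put $\Lambda=w_{N+1}\max h$, let $m\ge100N\Lambda$ be any power of two, and let $n=4m$. The instance $c_\Phi$ is
$$c_\ell=\begin{cases}0,&\ell=4,\\ 1,&\ell=4|s|\text{ for a permitted step }s,\\ N,&\ell=|g|,\\ 10N,&\text{otherwise.}\end{cases}$$
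The edges of length 4 form four cycles of $m$ vertices, one on each coset of $4\Z_n$. We call the edges of length $|g|$ \emph{bridges}, since they run between these cosets. Within a coset we divide all differences by 4, so that positions lie in $\Z_m$ and the free edges join consecutive positions.

Each step, and also $g$, has absolute value at most $2\Lambda$. Every congruence modulo $m$ below involves at most $7N$ such terms and a further integer of absolute value at most $8N$. By the choice of $m$, \emph{each such congruence is an equality of integers}.

Finally, $N=O(K)$ and $L=O(\log 2K)$. Hence there is a constant $C=C(\gamma,\Delta)$ such that the construction applies to every power of two $n$ with
\begin{equation}\label{eq:size}
\log n\ \ge\ C\,(K+\log M)\log (2K),
\end{equation}
and takes time $n^{O(1)}$.

\medskip
Our first lemma builds a tour from any assignment.

\begin{lm}\label{lm:complete}
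For each assignment $\alpha$ there is a tour $H_\alpha$, which does not depend on the allowed pairs of the constraints, whose cost in $c_\Phi$ is
$$5N+(2T-1)(10N-1)\cdot\#\{\text{constraints violated by }\alpha\}.$$
It can be oriented so that each edge adds $-4$, or $g$, or $4s$ for a step $s$.
\end{lm}

\begin{proof}
Give vertex $(x,e,\tau)$ the label $\alpha(x)$, and give vertex 0 the label 1. This selects one step in each class. List these steps as $s_1,\dots,s_N$ in the order (\ref{eq:list}). Their heights telescope to zero, so their sum is $\Theta$. Define points
$$y_0=0,\qquad y_j=y_{j-1}+1+s_j\quad(1\le j\le N).$$
We rename these $N+1=3(k+1)$ points. If $s_j=s(u_i)$, let $p_i=y_{j-1}$ and $p_i'=y_j$. Exactly one of $a_k,\dots,a_{2k}$ has head $i$; if its step is $s_j$, let $q_i=y_j$.

The points $p_i,q_i,p_i'$ have a common height, which strictly decreases with $i$. Because ranks decrease along (\ref{eq:list}), the leading digit of $q_i-p_i$ is the $+1$ of class $u_i$, and that of $q_i-p_i'$ is the $-1$ of class $a_i$. Claim \ref{cm:digits} gives
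$$p_k<q_k<p_k'<p_{k-1}<q_{k-1}<p'_{k-1}<\cdots<p_0<q_0<p_0' .$$
These points lie in an interval of length less than $m$, so this is also their cyclic order in $\Z_m$.

Deleting the edges $\{y_j,y_j+1\}$ cuts the free cycle on $\Z_m$ into $N+1$ segments, each with one of the points as its upper end. Start at $y_0=p_0$ and repeat the following. Walk down the current segment to its lower end $y_j+1$. If $j=N$, stop; otherwise add $s_{j+1}$, arriving at $y_{j+1}$. By the cyclic order above, one round of this process acts as follows:
\begin{gather*}
p_i\mapsto p_{i+2}\ \ (i\le k-2),\qquad p_{k-1}\mapsto q_{\sigma_1},\qquad p_k\mapsto p_1,\\
q_i\mapsto p_i',\qquad p'_{\sigma_i}\mapsto q_{\sigma_{i+1}}\ \ (\text{with }\sigma_{k+1}=0),\qquad p_0'\mapsto\text{stop}.
\end{gather*}
Since $k$ is even, the segments are entered in the order
$$p_0,p_2,\dots,p_k,\quad p_1,p_3,\dots,p_{k-1},\quad q_{\sigma_1},p'_{\sigma_1},\dots,q_{\sigma_k},p'_{\sigma_k},\quad q_0,p_0' .$$
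Each is entered once. We have thus traced a Hamiltonian path of the coset $4\Z_n$, from position $0$ to position $y_N+1=N+1+\Theta$.

Now add $g$, and traverse the new coset by adding $-4$ a total of $m-1$ times, which has net effect $+4$. Do this three times in all, and then add $g$ once more. As $g$ is odd, every coset is visited. The total displacement is $4(N+1+\Theta)+12+4g=0$, so we obtain a tour. Apart from free edges, it has four bridges and $N$ steps. A violated constraint makes the steps of its $2T-1$ constraint arcs cost $10N$ rather than 1, and all other steps are permitted.
\end{proof}

The converse is our technical lemma, which we prove in Section \ref{sec:tech}.

\begin{lm}\label{lm:sound}
If $\Phi$ is $\gamma$-unsatisfiable, then $\OPT(c_\Phi)>(5+\theta)N$.
\end{lm}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof (of Theorem \ref{thm:main})]
Apply Proposition \ref{prop:csp} with $\delta/2$ to obtain $\Phi$. Construct $c_\Phi$ for the least power of two $n$ satisfying (\ref{eq:size}), so that $\log n=O(s^{1/2+\delta})$. Lemmas \ref{lm:complete} and \ref{lm:sound} give the two cases, with $\varepsilon=\theta/5$.
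\end{proof}

In the next statement, an \emph{asymmetric} circulant instance gives the directed edge $(i,j)$ a cost depending on $j-i$ modulo $n$.

\begin{cor}\label{cor:main}
The following hold even when $n$ is restricted to powers of two.
\begin{enumerate}[(a)]
\item If Circulant TSP has a PTAS, then 3SAT can be decided in time $2^{O(s^{1/2+\delta})}$ for every $\delta>0$.
\item The same conclusion follows if asymmetric Circulant TSP has a polynomial-time approximation algorithm with ratio less than 2.
\item Under the Satisfiability Hypothesis, for every $\eta\in(0,1]$ there is an $\varepsilon>0$ such that Circulant TSP cannot be approximated within $1+\varepsilon$ in time $n^{O((\log n)^{1-\eta})}$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. For (c), take $\delta=\eta/4$ and note that $(1/2+\delta)(2-\eta)=1-\eta^2/4<1$.

For (b), charge $0$ for adding $-4$, charge $1$ for adding $4s$ with $s$ permitted, charge $N$ for adding $g$, and charge $10N$ otherwise. If $\Phi$ is satisfiable, Lemma \ref{lm:complete} gives a directed tour of cost $5N$. Conversely, consider a directed tour of cost less than $10N$. Its increments sum to zero modulo $n$ and $g$ is odd, so it has $4j$ bridges with $j\in\{1,2\}$. Let its steps be $s_1,\dots,s_{N'}$, where $N'<6N$. The other $n-N'-4j$ edges add $-4$, so
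$$N'+4j+\sum_is_i+jg\equiv0\pmod m .$$
The lowest digit of the left side is $N'-jN$, and Claim \ref{cm:digits} forces it to vanish. The cost is therefore $5jN$, whence $j=1$ and $\OPT(c_\Phi)\le5N$. By Lemma \ref{lm:sound}, $\Phi$ is not $\gamma$-unsatisfiable.
\end{proof}

\section{Proof of Technical Lemma}\label{sec:tech}

\begin{lm*}[Lemma \ref{lm:sound}]
If $\Phi$ is $\gamma$-unsatisfiable, then $\OPT(c_\Phi)>(5+\theta)N$.
\end{lm*}

Write $D=\theta N$. Throughout this section, suppose that $\Phi$ is $\gamma$-unsatisfiable and that $H$ is a tour of cost at most $5N+D$. We extract a sequence of steps from $H$ and show that it returns to an earlier height nearly $k+1$ times. We then show that $\Phi$ does not allow so many returns.

For a directed multigraph $G$, let $\nu(G)$ be the dimension of its space of real circulations, in which negative values are allowed. This is the number of edges, minus the number of vertices, plus the number of components. It does not depend on the orientation, and deleting an edge lowers it by at most one. Cycles may traverse edges in either direction unless they are called directed.

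\subsection{The Alternating Trail}

The tour $H$ has no edge of cost $10N$. It needs at least four bridges to visit the four cosets. The number of bridges is even, since they are its only edges of odd length, and six would cost too much. So $H$ has exactly four bridges, which project to the four edges of the cycle on $\Z_4$, and at most $N+D$ edges of cost 1.

Color the edges of $H$ with positive cost \emph{red}, and color the edges of length 4 that are missing from $H$ \emph{blue}. Each vertex has equally many red and blue edges, so the colored edges decompose into closed trails of alternating colors. This way of comparing two 2-factors is classical; compare Lin and Kernighan \cite{LK} and the breakpoint graph of Bafna and Pevzner \cite{BP}.

Let $Q$ be a trail of the decomposition that contains a bridge. Projecting to $\Z_4$ shows that $Q$ contains all four bridges and can be oriented so that each adds $g$. The bridges cut $Q$ into four pieces, one in each coset. Starting after a bridge, list the increments of the other red edges of $Q$, divided by 4, as
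$$s_1,s_2,\dots,s_{N'},\qquad N'\le N+D .$$
From now on a \emph{step} means an entry of this list. It is \emph{forward} if it is a permitted step, and \emph{backward} if it is the negative of one. In both cases it has a class and a rank. Each of the $N'+4$ blue edges of $Q$ changes the position by $+1$ or $-1$, and we call it \emph{positive} or \emph{negative} accordingly.

Call a class, and its steps, \emph{clean} if the class occurs exactly once in the list, and \emph{dirty} otherwise.

\begin{cm}\label{cm:trail}
Each class has exactly one more forward step than backward steps; in particular, clean steps are forward. There are at most $D/2$ dirty classes and at most $3D/2$ dirty steps. At most $D/2$ blue edges of $Q$ are negative, and at most $D$ blue edges lie outside $Q$.
\end{cm}

\begin{proof}
Let $b$ be the sum of the signs of the blue edges of $Q$. Since $Q$ is closed, $b+\sum_js_j+g\equiv0\pmod m$, and so
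$$(b-N-4)+\sum_js_j-\Theta=0 .$$
By Claim \ref{cm:digits}, every digit of the left side vanishes. This proves the first statement and gives $b=N+4$. Hence $(N'-N)/2\le D/2$ blue edges of $Q$ are negative. A dirty class has at least three steps, and the list has at most $D$ steps beyond one per class. This gives the two bounds on dirty classes and steps. Finally, $N'\ge N$, so the other trails have at most $D$ red edges, and they have equally many blue edges.
\end{proof}

A \emph{block} is a nonempty set of consecutive steps of the list. A clean short step $u$ of value $w$ is \emph{covered} if there are a block $I$, immediately to the left or right of $u$, and an integer $b$ with $|b|\le 2N$, such that
\begin{equation}\label{eq:cover}
-w\ \le\ b+\sum_{s\in I}s\ \le\ 0 .
\end{equation}

\begin{cm}\label{cm:covered}
At least $k+1-\frac52D$ steps are covered.
\end{cm}

\begin{proof}
Of the $k+1$ short classes, at most $D/2$ are dirty. At most $D$ others have their step next to a negative blue edge on $Q$. It suffices to show that at most $D$ of the remaining short steps are uncovered.

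Let $u$ be one of these uncovered steps, going from position $y$ to position $y+w$ in its coset. Call the vertices $y,y+1,\dots,y+w$ its \emph{span}. We claim that $Q$ makes no visit to the span other than the two visits that begin and end $u$. The visits just before and after these are at $y-1$ and $y+w+1$, outside the span. Any other visit to this coset is in the same piece of $Q$. It is separated from $u$ by a block $I$ and by blue edges whose signs sum to some $b$, with $|b|\le N'+4\le2N$. Its position is $y+w+b+\sum_Is$ if it follows $u$, and $y-b-\sum_Is$ if it precedes $u$. In either case, a position in the span would give (\ref{eq:cover}).

If two spans intersect, then one contains an endpoint of the other. So the spans of these uncovered steps are pairwise disjoint. Also, since $w>1$, none of them contains a blue edge of $Q$. But each contains some blue edge, for otherwise $u$ and the path $y,y+1,\dots,y+w$ would form a subtour of $H$. By Claim \ref{cm:trail} there are at most $D$ such spans.
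\end{proof}

\subsection{Covered Steps Require Returns}

Let $\eta_j$ be the height of $s_1+\dots+s_j$, with $\eta_0=0$. Define a directed multigraph $W$ whose vertices are the distinct values among $\eta_0,\dots,\eta_{N'}$, with an edge from $\eta_{j-1}$ to $\eta_j$ for each arc step $s_j$. It is connected and has at most $2N$ vertices.

An \emph{excursion} is a block $s_i,\dots,s_j$ with $i<j$ such that $\eta_{i-1}=\eta_j$, and $\eta_l\ne\eta_j$ for $i\le l<j$. Its \emph{base} is $\eta_j$. Excursions correspond bijectively to the arc steps that end at a previously attained height. Hence there are exactly $\nu(W)$ excursions.

The next proposition charges covered steps to excursions. An excursion can be charged from both sides, but we show that this seldom happens because $P$ has few links.

\begin{prop}\label{prop:charge}
At most $\nu(W)+\frac{19}{2}D$ steps are covered.
\end{prop}

\begin{proof}
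For each covered step $u$, fix a block $I(u)$ and an integer $b$ satisfying (\ref{eq:cover}). Say that $u$ is covered \emph{from the left} or \emph{from the right} according to the side on which $I(u)$ lies. Let $z_0,\dots,z_{N+1}$ be the digits of $b+\sum_{I(u)}s$. By Claim \ref{cm:digits}, $z_r=0$ for all $r>\rk(u)$. In particular, $I(u)$ has height zero. Also $z_{\rk(u)}=0$, because $u$ is clean.

Every clean step in $I(u)$ produces a nonzero digit. So if $z_1=\dots=z_N=0$, then $u$ is next to a dirty step in the list. We discard these steps $u$, of which there are at most $3D$. For any other $u$, let $r\ge1$ be the largest index with $z_r\neq0$. Then $z_r<0$ by (\ref{eq:cover}). Choose a step of rank $r$ in $I(u)$ and call it the \emph{leader} $\lambda(u)$. We have
\begin{equation}\label{eq:leader}
\rk(v)\ \le\ \rk(\lambda(u))\ <\ \rk(u)\qquad\text{for every clean }v\in I(u),
\end{equation}
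where the second inequality holds whether or not $I(u)$ has a clean step.

Two steps covered from the same side have different leaders. Otherwise one of them, $u'$, lies between the other, $u$, and their common leader $\lambda$. Then $u'\in I(u)$, and (\ref{eq:leader}) for $u$ and $u'$ gives $\rk(u')\le\rk(\lambda)<\rk(u')$. It follows that at most $3D$ covered steps have dirty leaders, and we discard these too.

For each remaining $u$, the leader is clean and produces a negative digit, so it is an arc step. Since $I(u)$ has height zero, it splits into excursions and short steps, all based at the height at which $u$ is taken. Charge $u$ to the excursion $Y(u)$ of this splitting that contains $\lambda(u)$. By (\ref{eq:leader}), $\lambda(u)$ is the clean step of largest rank in $Y(u)$. Thus $Y(u)$ determines $\lambda(u)$, and each excursion is charged at most once from each side. It remains to show that at most $\frac72D$ excursions are charged twice.

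For a clean step $v$, let $J(v)$ be the largest block that contains $v$ and no clean step of larger rank. If $\rk(v')<\rk(v)$ and $J(v')$ meets $J(v)$, then $J(v')\subseteq J(v)\setminus\{v\}$. So these blocks form a laminar family.

Suppose that $Y(u)=Y(u')$, with $u$ covered from the right and $u'$ from the left, and let $v$ be their common leader. The blocks $I(u)$ and $I(u')$ both contain $v$, so together they contain all steps between $u$ and $u'$. By (\ref{eq:leader}), $J(v)$ consists of exactly the steps strictly between $u$ and $u'$. Both $u$ and $u'$ are taken at the base of $Y(u)$, so $J(v)$ has height zero.

Let $Z$ be the set of leaders $v$ arising in this way. Since $v$ determines $u$, the number of twice-charged excursions is $|Z|$. For $v\in Z$, obtain $J^\circ(v)$ from $J(v)$ by removing every $J(v')\subsetneq J(v)$ with $v'\in Z$. By laminarity, the sets $J^\circ(v)$ are pairwise disjoint, each has height zero, and $J^\circ(v)$ contains the arc step $v$.

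At most $3D/2$ of these sets contain a dirty step, and at most $2N/L\le D$ of them have more than $L$ steps. In any other set, all steps are forward, and Claim \ref{cm:sidon} shows that the labeled heads of its arc steps form the same multiset as their labeled tails. The corresponding arcs of $P$ then contain a directed cycle, and hence a link. So the set contains a clean step whose class is a link, and there are at most $D$ such steps. Altogether $|Z|\le\frac72D$.
\end{proof}

\subsection{Returns Require Consistent Labels}

Define a directed multigraph $F$ on the labeled vertices $(i,\alpha)$. For $a=(i,j)$, each forward step $s(a;\alpha,\beta)$ of the list gives an edge from $(i,\alpha)$ to $(j,\beta)$, and each backward step gives the reverse of the corresponding edge. Thus the edges of both $F$ and $W$ are indexed by the arc steps. By Claim \ref{cm:trail} we may choose one forward step for each arc of $P$. Let $F_0$ be the subgraph of $F$ formed by the chosen steps.

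\begin{prop}\label{prop:WF}
We have $\nu(W)\le\nu(F_0)+3D$.
\end{prop}

\begin{proof}
As long as $W$ has a cycle with at most $L$ edges, record the cycle and delete one of its edges. Let $W'$ be the graph that remains. We have recorded $\nu(W)-\nu(W')$ cycles, and their signed incidence vectors are linearly independent. The signed heights of the steps around each of these cycles sum to zero. By Claim \ref{cm:sidon}, each vector is therefore also a circulation in $F$. Since $F$ has at most $D$ more edges than $F_0$,
$$\nu(W)-\nu(W')\le\nu(F)\le\nu(F_0)+D .$$

We bound $\nu(W')$ by the usual ball-growing argument (see Awerbuch \cite{Awe}). Let $R=(L-1)/2$, so that $(1+\theta)^R\ge2N$ by (\ref{eq:param}). Let $B_i$ be the ball of radius $i$ around some vertex of $W'$. As $W'$ has at most $2N$ vertices, there is an $i<R$ with $|B_{i+1}|\le(1+\theta)|B_i|$. There is no cycle with at most $2R+1$ edges, so $B_{i+1}$ induces a tree, and exactly $|B_{i+1}|-|B_i|\le\theta|B_i|$ edges leave $B_i$. Delete these edges, set the tree on $B_i$ aside, and repeat on the rest of the graph. This turns $W'$ into a forest by deleting at most $2\theta N$ edges. Hence $\nu(W')\le2D$.
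\end{proof}

\begin{prop}\label{prop:loss}
We have $\displaystyle\nu(F_0)\le k+1-\frac{\gamma k}{4(\Delta+2)^2}$.
\end{prop}

\begin{proof}
The graph $F_0$ assigns a permitted pair of labels to each arc of $P$. Every circulation in $F_0$ is a circulation in $P$, and $\nu(P)=k+1$. For a circulation $f$ in $P$, let $\partial f$ be its vector of net inflows at the vertices of $F_0$. Then $\nu(F_0)=k+1-\dim\operatorname{im}\partial$.

For $\tau<T$, there are two directed paths of interest from $(x,e,\tau)$ to $(x,e,\tau+1)$. One consists of at most $\Delta$ equality arcs, and the other of two constraint arcs. Together they form a cycle $\mathcal C(x,e,\tau)$ with at most $\Delta+2$ vertices. Call it \emph{intact} if, at each of its vertices, its two incident arcs carry the same label, and \emph{broken} otherwise. The signed incidence vector of a broken cycle has a nonzero image under $\partial$, supported on labeled copies of the cycle's own vertices. Vertex-disjoint broken cycles therefore have linearly independent images.

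Fix $\tau<T$. For each variable $x$, exactly one equality arc of $x$ goes from layer $\tau$ to layer $\tau+1$. Let $\alpha_\tau(x)$ be its label. This arc lies on $\mathcal C(x,e,\tau)$ for every constraint $e$ involving $x$. So if that cycle is intact, its constraint arcs carry the label $\alpha_\tau(x)$ at $(x,e,\tau)$ and at $(x,e,\tau+1)$.

Let $e$ have variables $x<x'$. The constraint arc from $(x',e,\tau)$ to $(x,e,\tau+1)$ lies on both $\mathcal C(x,e,\tau)$ and $\mathcal C(x',e,\tau)$. If both cycles are intact, this arc carries the labels $\alpha_\tau(x')$ and $\alpha_\tau(x)$, and so $\alpha_\tau$ satisfies $e$. But $\alpha_\tau$ violates at least $\gamma K$ constraints. Summing over $\tau$, we find at least $\gamma K(T-1)\ge\gamma k/4$ broken cycles.

A vertex lies on the equality paths of at most $\Delta+1$ of our cycles, and is the middle of the constraint path of at most one. Each cycle thus meets at most $(\Delta+2)^2$ of them, counting itself. A greedy choice gives at least $\gamma k/(4(\Delta+2)^2)$ vertex-disjoint broken cycles.
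\end{proof}

\begin{proof}[Proof (of Lemma \ref{lm:sound})]
Claim \ref{cm:covered} and Propositions \ref{prop:charge} and \ref{prop:WF} give $\nu(F_0)\ge k+1-15D$. Since $N\le4k$,
$$15D\le60\,\theta k<\frac{\gamma k}{4(\Delta+2)^2}.$$
This contradicts Proposition \ref{prop:loss}.
\end{proof}

\section{Compact Relaxations of $EL(n)$ Have an Integrality Gap}\label{sec:sdp}

A \emph{relaxation of size $R$} is a set $\mathcal Q\supseteq EL(n)$ that is an affine image of $\{y:A(y)\succeq0\}$, where $A$ is an affine map into the symmetric $R\times R$ matrices. Diagonal maps $A$ give the linear programs with $R$ inequalities and any number of auxiliary variables. A relaxation of the TSP polytope gives a relaxation of $EL(n)$ of the same size, by projection. The \emph{integrality gap} of $\mathcal Q$ is at most $\rho$ if $\OPT(c)\le\rho\,c\cdot t$ for all $c\ge0$ and all $t\in\mathcal Q$.

\begin{thm}\label{thm:sdp}
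There is an $\varepsilon_0>0$ with the following property. For every $a>0$ and every sufficiently large power of two $n$, each relaxation of $EL(n)$ of size at most $n^a$ has integrality gap greater than $1+\varepsilon_0$.
\end{thm}

The proof rests on the fact that the tours in Lemma \ref{lm:complete} do not depend on the allowed pairs of the constraints. Our construction is thus an affine reduction in the spirit of Braun, Pokutta, and Zink \cite{BPZ}. We combine it with three known results.

The \emph{psd rank} of a nonnegative matrix is the least $R$ for which its entries can be written as $\operatorname{tr}(U_iV_j)$, with all $U_i$ and $V_j$ positive semidefinite of order $R$. The first result is the factorization theorem of Fiorini et al.\ \cite{FMPTW} and Gouveia, Parrilo, and Thomas \cite{GPT}. If $\mathcal Q$ has size $R$, the points $t^{(i)}$ lie in $\mathcal Q$, and the inequalities $c^{(j)}\cdot t\ge\beta$ are valid on $\mathcal Q$, then the matrix $(c^{(j)}\cdot t^{(i)}-\beta)$ has psd rank at most $R+1$. (Pass to the smallest face of the semidefinite cone containing all feasible $A(y)$, and apply strong duality.)

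For $f:\{0,1\}^r\to\R_{\ge0}$, let $\deg_{\rm sos}(f)$ be the least $j$ such that $f$ agrees on $\{0,1\}^r$ with a sum of squares of polynomials of degree at most $j/2$.

\begin{thm}[Lee, Raghavendra, and Steurer {\cite[Theorem 1.8]{LRS}}]\label{thm:lrs}
For every $f:\{0,1\}^r\to\R_{\ge0}$ that is not identically zero, there is a $C_f>0$ such that the following holds for all $J\ge2r$. The matrix with entries $f(x_S)$, indexed by the $r$-subsets $S\subseteq[J]$ and the vectors $x\in\{0,1\}^J$, has psd rank at least $C_f(J/\log J)^{(\deg_{\rm sos}(f)-2)/4}$.
\end{thm}

\begin{thm}[Grigoriev \cite{Gri}; Schoenebeck \cite{Sch}]\label{thm:xor}
There are constants $\Delta\ge3$ and $\zeta>0$ such that, for every large $r$, there is a nonempty system of parity equations, each on three of the Boolean variables $y_1,\dots,y_r$, with these properties. Each variable occurs at most $\Delta$ times. The number $\viol(y)$ of violated equations is always at least one sixth of the total. For every $\mu\in(0,1]$, we have $\deg_{\rm sos}(\viol-\mu)\ge\zeta r$.
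\end{thm}

The cited papers treat random systems of large constant density, in which every assignment violates a third of the equations. To bound the occurrences, delete each equation containing a variable that occurs more than $\Delta$ times. For a large constant $\Delta$, Markov's inequality shows that this removes at most a sixth of the equations with probability close to 1. A pseudo-expectation that satisfies all the equations still satisfies those that remain.

\begin{proof}[Proof (of Theorem \ref{thm:sdp})]
Use the construction of Section \ref{sec:main} with this $\Delta$ and with $\gamma=1/18$, and let $\varepsilon_0=\theta/10$. Fix a large $r$ and a system as in Theorem \ref{thm:xor}.

For each $x\in\{0,1\}^J$ we define a CSP $\Phi_x$. It has a variable for each $y_i$ that occurs in the system, whose value is a pointer in $[J]$. It also has a variable for each equation, whose value is a triple of pointers. We take $M=J^3$ and let variables of the first kind ignore two coordinates. There is a constraint between each equation and each of its three variables. It requires that the bits of $x$ at the triple satisfy the equation, and that the variable's pointer equal the corresponding entry of the triple.

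Any assignment defines a vector $y$ by reading $x$ at the pointers, and it violates at least one constraint for each equation violated by $y$. So every $\Phi_x$ is $\gamma$-unsatisfiable. The number $K\le\Delta r$ of constraints, and hence $N$, is independent of $J$ and $x$. For a sufficiently large power of two $n$, condition (\ref{eq:size}) holds with
$$J=\left\lfloor n^{1/(6C\log(2\Delta r))}\right\rfloor .$$

Let $\mathcal Q$ have size $R$ and integrality gap at most $1+\varepsilon_0$. By Lemma \ref{lm:sound}, each inequality
$$c_{\Phi_x}\cdot t\ \ge\ \beta:=\frac{(5+\theta)N}{1+\varepsilon_0}$$
is valid on $\mathcal Q$. Note that $5N<\beta<6N$.

For an $r$-subset $S\subseteq[J]$, point $y_i$ to the $i$th element of $S$, and give each equation the pointers of its variables. This assignment violates exactly $3\viol(x_S)$ constraints of $\Phi_x$. Let $t^S$ be the edge-length vector of its tour, which does not depend on $x$. With $\kappa=3(2T-1)(10N-1)$, Lemma \ref{lm:complete} gives
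$$c_{\Phi_x}\cdot t^S-\beta=\kappa\,\big(\viol(x_S)-\mu\big),\qquad \mu=\frac{\beta-5N}{\kappa}\in(0,1).$$
The function $f=\viol-\mu$ does not depend on $n$. The three results above now show that
$$R+1\ \ge\ C_f\,(J/\log J)^{(\zeta r-2)/4}.$$
Since $r/\log r\to\infty$, we can choose $r$ so that the right side exceeds $n^a+1$ for all large $n$.
\end{proof}

\section{Metric Circulant TSP Has an Approximation Scheme}\label{sec:metric}

\begin{thm}\label{thm:metric}
For every fixed $\varepsilon>0$, there is a randomized polynomial-time $(1+\varepsilon)$-approximation algorithm for Circulant TSP with costs obeying the triangle inequality.
\end{thm}

A metric has \emph{doubling constant} at most $\kappa$ if every ball can be covered by $\kappa$ balls of half the radius. Circulant metrics can have arbitrarily large doubling constant. We show that it suffices to solve the problem on a suitable quotient group, whose doubling constant is bounded. There we apply the following result.

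\begin{thm}[Bartal, Gottlieb, and Krauthgamer \cite{BGK}]\label{thm:bgk}
For all fixed $\kappa$ and $\varepsilon>0$, the TSP in metrics of doubling constant at most $\kappa$ has a randomized polynomial-time $(1+\varepsilon)$-approximation algorithm.
\end{thm}

Write $c(x)$ for the cost of the edge $\{0,x\}$, with $c(0)=0$. For $\tau\ge0$, let $G_\tau\subseteq\Z_n$ be the subgroup generated by $\{x:c(x)\le\tau\}$. Let $g(\tau)$ be its index, $\delta_\tau$ its diameter, and $\mu_\tau$ the cost of a minimum spanning tree on it. Let $\mu\le\OPT$ be the cost of a minimum spanning tree on $\Z_n$. Kruskal's algorithm and the triangle inequality give
\begin{equation}\label{eq:mst}
\mu=\int_0^\infty(g(\sigma)-1)\,d\sigma,\qquad g(\tau)\mu_\tau=\int_0^\tau(g(\sigma)-g(\tau))\,d\sigma,\qquad \delta_\tau\le\mu_\tau\le\frac{\mu}{g(\tau)} .
\end{equation}
In the quotient $\Z_n/G_\tau$, define the distance between two cosets to be the cost of a cheapest edge joining them. This is a translation-invariant metric in which distinct points are more than $\tau$ apart. If the quotient has only one or two points, a tour of it means a closed walk through them.

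\begin{lm}\label{lm:quot}
From a $(1+\varepsilon)$-approximate tour of $\Z_n/G_\tau$, one can compute in polynomial time a tour of $\Z_n$ of cost at most $(1+\varepsilon)\big(\OPT+2\tau g(\tau)\big)+\delta_\tau$.
\end{lm}

\begin{proof}
Let $H$ be an optimal tour of $\Z_n$. It has at least $g(\sigma)-1$ edges of cost greater than $\sigma$, for every $\sigma$. By (\ref{eq:mst}), $\sum_{e\in H}\min\{c_e,\tau\}\ge g(\tau)\mu_\tau$, and so
$$\sum_{e\in H}\max\{c_e-\tau,0\}\le\OPT-g(\tau)\mu_\tau .$$
The image of $H$ in the quotient is a connected multigraph with even degrees. Fix a spanning tree, and delete cycles from the other edges until these form a forest. The result is still connected with even degrees, and it has at most $2g(\tau)$ edges. Shortcutting it shows that the optimum in the quotient is at most $\OPT-g(\tau)\mu_\tau+2\tau g(\tau)$.

Now follow the given tour of the quotient. Traverse each coset by a translate of a Hamiltonian path of $G_\tau$ of cost $\mu_\tau$, which Theorem \ref{thm:blg} provides, and leave by a translate of a cheapest edge to the next coset. This adds $g(\tau)\mu_\tau$ to the cost. We arrive back in the first coset and return to the starting vertex at cost at most $\delta_\tau$. Shortcutting gives the required tour.
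\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:metric})]
We may assume that $\mu>0$ and that $1/\varepsilon\ge2$ is an integer. We find a tour of cost at most $(1+5\varepsilon)\OPT$, which suffices. Let $\tau_0\ge0$ be least such that $g(\tau_0)\le1/\varepsilon$.

Suppose first that $\tau_0\le\varepsilon^2\mu$ and $\delta_{\tau_0}\le2\varepsilon\mu$. We solve the quotient by $G_{\tau_0}$ exactly, by enumeration. Lemma \ref{lm:quot}, applied to an optimal tour, gives cost at most $\OPT+4\varepsilon\mu$.

Otherwise $\tau_0>0$. Let $\lambda=3^{2/\varepsilon}$. There is a $\tau\in[\tau_0/\lambda,\tau_0)$ with $\tau g(\tau)\le\varepsilon\mu$. Indeed, $g-1\ge g/2$ on this interval, so if there were none, (\ref{eq:mst}) would give $\mu\ge\frac12\varepsilon\mu\ln\lambda>\mu$. Since $g$ is a right-continuous step function, such a $\tau$ can be found among $\tau_0/\lambda$ and the edge costs. As $g(\tau)>1/\varepsilon$, we also have $\delta_\tau\le\varepsilon\mu$. Lemma \ref{lm:quot} then gives a tour of cost at most
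$$\big((1+\varepsilon)(1+2\varepsilon)+\varepsilon\big)\OPT\le(1+5\varepsilon)\OPT,$$
provided that Theorem \ref{thm:bgk} applies. So it remains to bound the doubling constant of $\Z_n/G_\tau$ in terms of $\varepsilon$.

The subgroup $A=G_{\tau_0}/G_\tau$ is nontrivial, has index at most $1/\varepsilon$, and is generated by elements within distance $\tau_0$ of zero. Let $\bar\delta$ be its diameter. If $\tau_0>\varepsilon^2\mu$, then $\bar\delta>\tau\ge\varepsilon^2\mu/\lambda$. If $\delta_{\tau_0}>2\varepsilon\mu$, then $\bar\delta\ge\delta_{\tau_0}-\delta_\tau>\varepsilon\mu$. Moreover, $\mu\ge\tau(g(\tau)-1)\ge\tau_0g(\tau)/(2\lambda)$. In both cases, therefore,
$$\bar\delta\ge\frac{\tau_0\,g(\tau)}{\kappa},\qquad\text{where }\kappa=\frac{2\lambda^2}{\varepsilon^2}.$$

Let $b(r)$ be the number of points in a closed ball of radius $r$ in the quotient; it does not depend on the center. Suppose that $r\ge\tau_0$, and walk from zero to a farthest point of $A$ using moves of size at most $\tau_0$. For each integer $i$ with $0\le3ri\le\bar\delta$, the walk contains a point whose distance from zero lies in $[3ri,3ri+r)$. The balls of radius $r$ around these points are disjoint. Hence
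$$b(r)\le\frac{3r\,g(\tau)}{\bar\delta}\le\frac{3\kappa r}{\tau_0}\qquad(r\ge\tau_0).$$
On the other hand, at least $\min\{|A|,j+1\}$ points can be reached from zero in at most $j$ such moves. Thus
$$b(r)\ge\min\{\varepsilon g(\tau),\ r/\tau_0\}\qquad(r>0).$$
If $5r\le\tau_0$, then $b(5r)\le3\kappa$. Otherwise $b(5r)\le\min\{g(\tau),15\kappa r/\tau_0\}$. In either case $b(5r)\le15\kappa\,b(r)$.

In a ball of radius $4r$, choose a maximal set of points that are pairwise more than $2r$ apart. Their balls of radius $r$ are disjoint and lie in a ball of radius $5r$, so there are at most $15\kappa$ of them. Their balls of radius $2r$ cover the original ball. The doubling constant is therefore at most $15\kappa$.
\end{proof}

\section{Conclusions}

Unless 3SAT has algorithms with running time close to $2^{\sqrt s}$, the best polynomial-time approximation ratio for Circulant TSP is a constant greater than 1 and at most 2. For compact linear and semidefinite relaxations, the same is true of the best integrality gap, unconditionally. Metric instances, by contrast, can be approximated arbitrarily well. Taking shortest-path costs, Theorem \ref{thm:metric} also applies to arbitrary circulant costs when vertices may be revisited. The source of hardness is thus the requirement that each vertex be visited only once.

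We leave three questions. First, our reduction takes superpolynomial time, so it does not show that approximation is NP-hard, and our instances have cheap tours with only $O(\log n)$ edges of positive cost. Does Circulant TSP have an approximation scheme that runs in quasi-polynomial time? Corollary \ref{cor:main}(c) indicates that time $n^{O(\log n)}$ would be essentially optimal. Second, the gaps we obtain for symmetric costs are very small. What are the true thresholds for algorithms and for compact relaxations? Third, can asymmetric Circulant TSP be approximated within any constant factor?

\appendix

\section{Proof of Proposition \ref{prop:csp}}

We route the constraints of a PCP through a grid and then group the variables along grid lines. Routing followed by grouping is a standard way to shrink the number of variables of a CSP; see, e.g., Marx \cite{Marx}. Because our grid has constant dimension, the gap stays constant. Fix an integer $q\ge2$ with $1/(2q)<\delta$. Implied constants may depend on $q$.

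\subsection*{The PCP}

We use the quasilinear PCP theorem of Dinur \cite{Din}, which builds on Ben-Sasson and Sudan \cite{BSS}, together with the degree reduction in \cite{Din}. In polynomial time, it turns a formula with $s$ clauses into a system of binary constraints with bounded degree, a bounded alphabet, and $S\le s(\log s)^{O(1)}$ variables. If the formula is satisfiable, so is the system. Otherwise every assignment violates $\Omega(S)$ constraints.

Let $r=\lceil S^{1/(2q)}\rceil$, so that $r^{2q}=O(S)$. Add unconstrained variables until there is one at each \emph{position} in $[r]^q\times[r^q]$. The first $q$ coordinates of a position form its \emph{cell}. A \emph{line} is a set of $r$ cells that agree in all but one coordinate.

\subsection*{Routing}

Every permutation of a product $A\times B$ of finite sets is a composition of three permutations that change only the $A$-coordinate, the $B$-coordinate, and the $A$-coordinate, respectively. This is the classical consequence of K\H{o}nig's edge-coloring theorem behind rearrangeable networks \cite{Ben}. By induction, every permutation of the positions is a composition of $2q+1$ permutations, each changing only one of the $q+1$ coordinates.

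Split the constraints into $O(1)$ matchings. For each matching, factor the involution that swaps its pairs as $\pi_{2q+1}\circ\dots\circ\pi_1$ in this way. Introduce $2q+1$ new copies of all the variables, and regard the originals as copy 0. For each $i$ and each position $p$, require that copy $i-1$ at $p$ equal copy $i$ at $\pi_i(p)$. Replace each constraint of the matching, say between $p$ and $p'$, by the same constraint between the last copy at $p'$ and the original variable at $p'$.

Each old constraint is now implied by a path of $2q+2$ new ones, and these paths share no constraints. So the new system $\Psi$ is satisfiable if the formula is, and otherwise every assignment violates $\Omega(r^{2q})$ of its constraints. The two variables of any constraint of $\Psi$ lie on a common line. Each cell contains $O(r^q)$ variables, and these occur in $O(r^q)$ constraints.

\subsection*{Grouping}

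The CSP $\Phi$ has one variable for each pair consisting of a cell and a line through it. Its values are the assignments to all variables of $\Psi$ on the line that satisfy all constraints within the line. If some line has no such assignment, we output a fixed unsatisfiable CSP instead. Listing values with repetition gives a common alphabet $[M]$ with $\log M=O(r^{q+1})$. There are two kinds of constraints:
\begin{itemize}
\item Any two variables of $\Phi$ with the same cell must agree on that cell.
\item The $r$ variables of $\Phi$ with the same line are joined by equality constraints along the edges of an explicit bounded-degree expander, in which every set $U$ of at most $r/2$ vertices has $\Omega(|U|)$ outgoing edges.
\end{itemize}
Thus $\Phi$ has bounded degree and $K=\Theta(r^q)$ constraints. We have $K+\log M=O(S^{1/2+1/(2q)})=O(s^{1/2+\delta})$, and $\Phi$ can be written down in the stated time. If $\Psi$ is satisfiable, so is $\Phi$.

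Conversely, suppose that an assignment violates $v$ constraints of $\Phi$. On each line, choose a most frequent value. Every other value is taken by at most half of the line's variables. By expansion, only $O(v)$ variables of $\Phi$ in total differ from the chosen value of their line. Call a cell \emph{good} if its $q$ variables all take the chosen values and agree on the cell. All but $O(v)$ cells are good.

Assign the variables of $\Psi$ in each good cell according to these values, and assign the rest arbitrarily. A constraint of $\Psi$ whose variables are in good cells is satisfied, since both cells agree with the chosen value of a common line. So at most $O(vr^q)$ constraints of $\Psi$ are violated. If the formula is unsatisfiable, this forces $v=\Omega(r^q)=\Omega(K)$, as required. \qed

\end{document}
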